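\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}

\title{Pooling Slack: The Fractional Aharoni--Zerbib Problem for Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tuza's conjecture compares the number of edge-disjoint triangles in a graph with the number of edges needed to meet all triangles. Aharoni and Zerbib extended the comparison to $k$-uniform hypergraphs, where one packs edges that share no pair of vertices and covers edges by pairs. Let $h^*(k,2)$ be the worst ratio between the fractional covering number and the packing number. They showed that this ratio is $(1/4+o(1))k^2$ in the worst case among hypergraphs of packing number one, and left the general case open, already for $k=4$.

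We prove that $h^*(k,2)\le\lfloor k^2/4\rfloor$ for all $k\ge3$, which determines $h^*(k,2)$ asymptotically, and that $h^*(4,2)=7/2$. In particular, a graph with at most $\nu$ edge-disjoint copies of $K_k$ has a fractional edge cover of its copies of $K_k$ of weight at most $\lfloor k^2/4\rfloor\nu$. We also prove an asymptotically tight weighted version. The method resembles an idea from the work of Haghtalab, Qiao and Yang on information design: constraints that fail at individual positions can hold once their slack is pooled over a hidden random position.
\end{abstract}

\tableofcontents

\section{Introduction}

Packing and covering are dual problems, and the gap between them is often much smaller than the size of the packed objects would suggest. Tuza~\cite{Tuza} conjectured that a graph with at most $\nu$ edge-disjoint triangles has $2\nu$ edges that meet all of its triangles. Krivelevich~\cite{Kri} proved two fractional versions, one relaxing the packing and the other relaxing the cover. Yuster~\cite{Yus} extended the first version from triangles to $K_k$, with the constant $\lfloor k^2/4\rfloor$ in place of $2$.

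Aharoni and Zerbib~\cite{AZ} placed these questions in a common framework. Let $H$ be a $k$-uniform hypergraph. An \emph{$m$-matching} is a set of edges, no two of which share $m$ vertices, and $\nu^{(m)}(H)$ is the largest size of one. A \emph{fractional $m$-cover} puts nonnegative weights on the $m$-sets of vertices so that every edge contains total weight at least one, and $\tau^{*(m)}(H)$ is the least total weight of one. Define
\[
h^*(k,m)=\sup_H\frac{\tau^{*(m)}(H)}{\nu^{(m)}(H)},\qquad
g^*(k,m)=\sup_{H:\ \nu^{(m)}(H)=1}\tau^{*(m)}(H).
\]
The main conjecture of~\cite{AZ}, stated there for integral covers, is that the worst ratio is attained when $\nu^{(m)}=1$. The fractional ratio is well understood at the two extremes $m=1$~\cite{Fur} and $m=k-1$~\cite{Wang}. The case $m=2$ is the one that describes edge-disjoint cliques. Here Aharoni and Zerbib proved $g^*(k,2)=(1/4+o(1))k^2$, while the best general upper bound on $h^*(k,2)$ that we know of is F\"uredi's, which is about $k^2/2$. For $k=4$ they proved $2.5\le h^*(4,2)\le4.5$.

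A small example shows where the standard argument loses. Take the seven sets $\{i,i+1,i+2,i+4\}$ modulo $7$, each with weight $1/2$. Every pair of vertices has load one, and any two edges share two vertices. Thus $\nu^{(2)}=1$, and $\tau^{*(2)}=7/2$ by duality. The standard argument charges a matching edge for half of the load on its six pairs, and for half of the weight of the edges that it alone blocks. This gives $(6+7/2)/2$. However, the matching edge is counted in all six of its own pairs, which is five times too many. Removing this \emph{overlap} of $5/2$ gives the correct value $7/2$.

The difficulty is that a given matching edge may have almost no overlap, even when the edges that it alone blocks have large total weight. Haghtalab, Qiao and Yang~\cite{HQY} meet a similar difficulty in collaboration networks, where a cheap solution violates the constraints of particular agents. They hide each agent's position, so that only the total \emph{slack} of all positions receiving the same signal matters. They then bound what is achievable by summing slacks against a test function.

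Our argument for packings can be described in similar terms. The signal of an edge is the matching edge that alone blocks it. The edges with a common signal are interchangeable in the matching, so we may ask for the overlap of a random one of them. This reduces the problem to an inequality about two random members of a $2$-intersecting family, and lets us answer two questions:
\begin{enumerate}
\item[(1)] Is $h^*(k,2)$ asymptotically equal to $g^*(k,2)$, and does Krivelevich's second theorem extend to $K_k$ with Yuster's constant?
\item[(2)] What is $h^*(4,2)$?
\end{enumerate}

\subsection{Our Contribution}

Both parts of question (1) have a positive answer.

\begin{theorem}\label{thm:main}
For $k\ge3$, every $k$-uniform hypergraph $H$ satisfies
\[
\tau^{*(2)}(H)\le\lfloor k^2/4\rfloor\,\nu^{(2)}(H).
\]
Consequently $h^*(k,2)=(1/4+o(1))k^2=(1+o(1))\,g^*(k,2)$.
\end{theorem}

The statement about graphs in the abstract follows by taking $H$ to be the vertex sets of the copies of $K_k$. For question (2), the seven-edge example is extremal.

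\begin{theorem}\label{thm:four}
$h^*(4,2)=g^*(4,2)=7/2$.
\end{theorem}

Our third result rounds a fractional packing edge by edge, at the price of a lower-order term. Fractional $2$-matchings are defined in Section~\ref{sec:model}.

\begin{theorem}\label{thm:weighted}
Let $x$ be a fractional $2$-matching of a $k$-uniform hypergraph, $k\ge3$, and let $c=(k-1)(k+4)/4$. There is a random $2$-matching that contains each edge $e$ with probability $x_e/c$. Hence the integrality gap of the weighted $2$-matching problem is $(1/4+o(1))k^2$.
\end{theorem}

The same inequalities give two further bounds. The first roughly halves the trivial bound $\binom km$ whenever $k-m$ is large. The second sharpens the bound $g^*(k,2)\le k^2/4+k-2$ of~\cite{AZ}.

\begin{theorem}\label{thm:further}
\textup{(i)} For $2\le m\le k-2$, we have $h^*(k,m)\le\frac12\binom km\bigl(1+\frac1{k-m+1}\bigr)$.

\textup{(ii)} For $k\ge4$, we have $g^*(k,2)\le(k^2-k+2)/4$, with equality whenever a biplane with blocks of size $k$ exists.
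\end{theorem}

We do not determine the exact value of $h^*(k,2)$ for $k\ge5$, and we prove nothing new about integral covers.

\subsection{Related Works}

\paragraph{Generalizations of Tuza's conjecture.}
Basit, McGinnis, Simmons, Sinnwell and Zerbib~\cite{BMSSZ} bounded $h^*(k,k-1)$ by about $3k/4$, extended Yuster's theorem to hypergraphs, and gave further bounds for $(k,m)=(4,2)$. The closest earlier result is that of Wang~\cite{Wang}, who proved the tight bound $h^*(k,k-1)\le(k+1)/2$. For $m=k-1$, an $m$-intersecting family either has a common $(k-1)$-set or lies inside a $(k+1)$-set. For $m=2$ there is no such description, since the families include biplanes and constructions from projective planes. Most of our work goes into treating all of them at once.

\paragraph{Counting blockers.}
For a maximum independent set, the vertices whose only neighbor in the set is a given vertex form a clique. This observation underlies Fajtlowicz's bound~\cite{Faj} and the fractional version of Reed's conjecture~\cite[Chapter~21]{MR}. Together with the bound on $g^*(k,2)$ from~\cite{AZ}, it gives $h^*(k,2)\le(3/8+o(1))k^2$. A trade-off between such private sets and overlapping neighborhoods appears in work on induced matchings~\cite{GL,Rau}. Bounding the average intersection size of an intersecting family is also a classical theme in fractional matching theory; see~\cite{FKS}.

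\paragraph{Information design.}
Two of our steps have analogues in~\cite{HQY}: the pooling of slack over a hidden position (their characterization of persuasive schemes), and the use of test functions checked one deterministic outcome at a time (their lower bounds). We use none of their theorems.

\subsection{Structure of the paper}
Section~\ref{sec:model} fixes notation. Section~\ref{sec:overview} proves the structural lemmas and outlines the rest, and Section~\ref{sec:discussion} lists open problems. Section~\ref{sec:unit} proves the upper bounds in Theorems~\ref{thm:main}, \ref{thm:four} and~\ref{thm:further}. Section~\ref{sec:lower} gives the matching constructions, and Section~\ref{sec:weighted} proves Theorem~\ref{thm:weighted}.

\section{Model}\label{sec:model}

\paragraph{Fractional matchings.}
A hypergraph $H$ is a finite family of $k$-sets. Fix $2\le m<k$ and write $K=\binom km$. For $x\in\mathbb R_{\ge0}^H$, the \emph{load} of a vertex set $T$ is $\ell(T)=\sum_{e\supseteq T}x_e$. We call $x$ a \emph{fractional $m$-matching} if every $m$-set has load at most one. For $F\subseteq H$, put $x(F)=\sum_{e\in F}x_e$. By LP duality, $\tau^{*(m)}(H)$ is the maximum of $x(H)$ over fractional $m$-matchings.

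\paragraph{Conflicts and overlap.}
Edges $e,f$ \emph{conflict} if $|e\cap f|\ge m$. Let $N(e)$ be the set of edges that conflict with $e$, including $e$ itself. Define
\[
q(e,f)=\max\left\{\binom{|e\cap f|}{m}-1,\ 0\right\},\qquad
o_F(e)=\sum_{f\in F}x_f\,q(e,f).
\]
We call $o_F(e)$ the \emph{overlap} of $e$ in $F$, and write $o=o_H$. Summing the loads of the $m$-subsets of $e$ gives
\begin{equation}\label{eq:budget}
x(N(e))+o(e)=\sum_{f\in H}x_f\binom{|e\cap f|}{m}\le K.
\end{equation}

\paragraph{Clusters.}
A \emph{cluster} is a nonempty family $C$ of pairwise conflicting $k$-sets, together with a fractional $m$-matching $x$ that is positive on $C$. When we discuss a cluster, loads are computed within $C$, and $X=x(C)$. A cluster is a \emph{cone} if some vertex lies in all of its edges.

\section{Technical Overview and Structural Results}\label{sec:overview}

\subsection{Structural results}

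\begin{definition}[Slack and deficit]
Given an $m$-matching $M$, the \emph{slack} of an edge $e$ is $|N(e)\cap M|-2$. For $v\in M$, the \emph{signal class} of $v$ is $P(v)=\{e:N(e)\cap M=\{v\}\}$. The \emph{deficit} of an edge $e$ in a cluster $C$ is $X-o_C(e)$.
\end{definition}

If $M$ is maximal, the edges of negative slack are exactly those in the signal classes, and the pooled slack of $P(v)$ is $-x(P(v))$. The deficit measures how much of this is left unpaid by overlap.

\begin{lemma}[Pooling]\label{lem:pool}
Suppose that every cluster has an edge of deficit at most $\beta$. Then $h^*(k,m)\le(K+\beta)/2$.
\end{lemma}

\begin{proof}
Let $x$ be an optimal fractional $m$-matching of $H$. Deleting the edges with $x_e=0$ does not increase $\nu^{(m)}$, so assume $x>0$. Among the maximum $m$-matchings, choose $M$ to maximize $\sum_{v\in M}o(v)$.

Fix $v\in M$, and note that $v\in P(v)$. Any two edges of $P(v)$ conflict, since otherwise they could replace $v$ and enlarge $M$. So $P(v)$ is a cluster, and it has an edge $e$ with $o_{P(v)}(e)\ge x(P(v))-\beta$. As $e$ can replace $v$, the choice of $M$ gives $o(v)\ge o(e)\ge x(P(v))-\beta$.

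Every edge has slack at least $-1$, with equality only in the signal classes. Summing with weights $x_e$ and using~\eqref{eq:budget},
\[
2x(H)\le\sum_{v\in M}\bigl[x(N(v))+x(P(v))\bigr]
\le\sum_{v\in M}\bigl[K-o(v)+x(P(v))\bigr]\le(K+\beta)|M|.\qedhere
\]
\end{proof}

To find an edge of small deficit, we hide its position. Draw $e$ and $f$ independently from the distribution $x/X$, and let $\omega=\E\,q(e,f)$. Then
\begin{equation}\label{eq:avg}
\text{the expected deficit of $e$ is }X(1-\omega).
\end{equation}

\paragraph{Two random edges.}
Let $m=2$, and let $e,f$ be independent samples from an arbitrary distribution $\pi$ on a cluster. Put $J=|e\cap f|$, so that $2\le J\le k$. Let $\lambda_a=\Pr[a\in e]$ and $\lambda_{ab}=\Pr[a,b\in e]$. We omit vertices with $\lambda_a=0$, and sums over $a\ne b$ run over ordered pairs. Define
\[
\mu=2+\eta=\E J=\sum_a\lambda_a^2,\qquad
S=2+2\omega=\E\,J(J-1)=\sum_{a\ne b}\lambda_{ab}^2 .
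\]
For a vertex $a$, define $d_a$ by
\[
2-d_a=\lambda_a^{-2}\sum_{b\ne a}\lambda_{ab}^2=\E[J-1\mid a\in e\cap f].
\]
Then $d_a\le1$. Since $\sum_a\lambda_a^2(2-d_a)=S$, we have
\begin{equation}\label{eq:D}
2(1-\omega)=4-S=\sum_a\lambda_a^2d_a-2\eta .
\end{equation}

\begin{lemma}[Moment inequalities]\label{lem:moments}
With this notation:
\begin{enumerate}
\item[(a)] $2\eta\le\omega\le(k+1)\eta/2$.
\item[(b)] For $\theta\in[0,1]$, \ $S\ge(2\theta-\theta^2)\mu^2-\sum_a\lambda_a^2(2\theta\lambda_a-\theta^2\lambda_a^2)$.
\item[(c)] For every vertex $a$, writing $\lambda=\lambda_a$ and $d=d_a$,
\begin{align}
d\mu&\le2\eta+4\lambda d-\lambda^2(2-d+d^2),\label{eq:V1}\\
\eta&\ge\varphi(\lambda,d):=(1-d)\lambda^2+\frac{2d}{2-d}(1-\lambda)^2.\label{eq:V2}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $q(e,f)=(J-2)(J+1)/2$, as $J$ is an integer in $[2,k]$.

For (b), let $\lambda(e)=\sum_{a\in e}\lambda_a$, which has mean $\mu$. By Jensen's inequality,
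\[
\sum_{a\ne b}\lambda_{ab}\lambda_a\lambda_b=\E\,\lambda(e)^2-\sum_a\lambda_a^3\ge\mu^2-\sum_a\lambda_a^3 .
\]
Also $\sum_{a\ne b}\lambda_a^2\lambda_b^2=\mu^2-\sum_a\lambda_a^4$. Now sum $\lambda_{ab}^2\ge2\theta\lambda_{ab}\lambda_a\lambda_b-\theta^2\lambda_a^2\lambda_b^2$ over $a\ne b$.

For (c), an edge containing $a$ and an edge missing $a$ share at least two vertices other than $a$. Hence
\[
\sum_{b\ne a}\lambda_{ab}(\lambda_b-\lambda_{ab})=\E\bigl[J\cdot\mathbf 1\{a\in e,\ a\notin f\}\bigr]\ge2\lambda(1-\lambda).
\]
Adding $\sum_{b\ne a}\lambda_{ab}^2=\lambda^2(2-d)$ gives $\sum_{b\ne a}\lambda_{ab}\lambda_b\ge\lambda(2-\lambda d)>0$. By Cauchy--Schwarz,
\[
(2-\lambda d)^2\le(2-d)(\mu-\lambda^2).
\]
Both \eqref{eq:V1} and \eqref{eq:V2} are rearrangements of this inequality.
\end{proof}

\begin{lemma}[Vertex loads]\label{lem:loads}
In a cluster with $m=2$, every vertex $a$ has $\ell(a)\le k-1$. If some edge misses $a$, then $\ell(a)\le k/2$.
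\end{lemma}

\begin{proof}
Fix an edge $f\ni a$. Every edge through $a$ contains another vertex of $f$, so $\ell(a)\le\sum_{b\in f\setminus\{a\}}\ell(ab)\le k-1$. If instead $a\notin f$, every edge through $a$ contains two vertices of $f$, so $2\ell(a)\le\sum_{b\in f}\ell(ab)\le k$.
\end{proof}

\subsection{Overview of upper bounds in the unweighted case}

A fixed edge can have a large deficit. For $k=4$, take the edges $\{i,j,p,s\}$, where $ij\in\{12,13,23\}$ and $s$ ranges over $n$ new vertices for each $ij$. Give each the weight $1/(2n)$. Add the edge $v=1234$ with a tiny weight. Then $v$ has deficit about $3/2$, whereas every other edge has deficit about $1/2$ for large $n$.

In general the weight $X$ of a cluster can be of order $k^2$, and we need a deficit of at most $k/2$. By~\eqref{eq:avg}, we must therefore show that $\omega$ is close to $1$ when $X$ is large. Lemma~\ref{lem:moments}(b) does this if the excess intersection $\eta$ is not too small. If $\eta$ is small, Lemma~\ref{lem:moments}(c) shows that each vertex either has small $d_a$ or lies in more than two thirds of the weight. Two vertices of the second kind would form a heavily loaded pair, which forces $X$ to be small. Cones have larger vertex loads and need a separate short argument.

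\subsection{Overview of upper bounds in the weighted case}

With prescribed marginals we can no longer choose the best member of each signal class. Instead we take a random matching whose marginals are the largest feasible multiple of $x$. We sum its slacks against the test function $x_e/(\beta+o(e))$, restricted to the edges that are heaviest for a supporting hyperplane. The resulting inequality holds for each outcome separately, and its expectation bounds the multiple from below.

\section{Discussion and Future Directions}\label{sec:discussion}

\paragraph{The exact ratio.}
Is $h^*(k,2)\le(k^2-k+2)/4$ for every $k$? This holds for $k=3,4$ and for packing number one, and biplanes would make it tight. The first open case is $11/2\le h^*(5,2)\le6$. Lemma~\ref{lem:pool} alone cannot give this bound in general. Add a common vertex to the lines of a projective plane of order $k-2$, with weights $1/(k-1)$. Every edge then has deficit $k/2-2+2/(k-1)$, which exceeds $1$ for $k\ge6$.

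\paragraph{Graphs and larger $m$.}
The constructions in Section~\ref{sec:lower} are not clique hypergraphs of graphs, so the optimal constant for graphs may be smaller. We also do not know the asymptotics of $h^*(k,m)$ for any fixed $m\ge3$.

\section{Upper Bounds for Unweighted Hypergraphs}\label{sec:unit}

In this section the distribution on a cluster is $\pi=x/X$. Thus $\lambda_a=\ell(a)/X$ and $\lambda_{ab}\le1/X$ when $m=2$. Let $t=\max_a\lambda_a$.

\subsection{The expected deficit of a cluster}

\begin{lemma}\label{lem:spread}
Every cluster with $m=2$ satisfies $X(1-\omega)\le\max\bigl\{\frac53,\ \frac45\max_a\ell(a)\bigr\}$.
\end{lemma}

\begin{proof}
Put $D=2(1-\omega)=4-S$. Since $Xt=\max_a\ell(a)$, it suffices to show that $D\le8t/5$ or $X(1-\omega)\le5/3$.

\textbf{Case 1: $\eta\ge2/9$.}
Lemma~\ref{lem:moments}(b) with $\theta=1$ gives $S\ge\mu(\mu-2t+t^2)$. The right-hand side increases with $\mu$ for $\mu\ge2$, and $\mu\ge20/9$. Therefore
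\[
\tfrac85t-D\ \ge\ \tfrac{20}9t^2-\tfrac{128}{45}t+\tfrac{76}{81}.
\]
This quadratic is positive, because $(128/45)^2<8.1<4\cdot\frac{20}9\cdot\frac{76}{81}$.

\textbf{Case 2: $\eta<2/9$.}
Call a vertex \emph{bad} if $d_a>1/3$. For $\lambda\ge2/3$ and $d\le1$, we have $\partial\varphi/\partial d=-\lambda^2+4(1-\lambda)^2/(2-d)^2\le0$. Hence
\begin{equation}\label{eq:mono}
\varphi(\lambda,d)\ge\varphi(\lambda,1)=2(1-\lambda)^2\qquad(\lambda\ge2/3,\ d\le1).
\end{equation}

We claim that every bad vertex has $\lambda_a>2/3$. Write $\varphi=A\lambda^2+B(1-\lambda)^2$, where $A=1-d$ and $B=2d/(2-d)$. If $1/3<d\le2/3$, put $u=d(1-d)\ge2/9$. Then
\[
\varphi\ge\frac{AB}{A+B}=\frac{2u}{2-u}\ge\frac14,
\]
contradicting~\eqref{eq:V2}. If $d>2/3$, then $A\le1/3$ and $B\ge1$, so $\varphi$ decreases in $\lambda$ on $[0,2/3]$. For $\lambda\le2/3$ we would get $\varphi(\lambda,d)\ge\varphi(2/3,d)\ge2/9$ by~\eqref{eq:mono}, again contradicting~\eqref{eq:V2}. This proves the claim.

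Suppose that there are two bad vertices $a,b$, with $\lambda_a\ge\lambda_b=s>2/3$. Then $\lambda_{ab}\ge2s-1$, so $X\le1/(2s-1)$. By Lemma~\ref{lem:moments}(a), \eqref{eq:V2} and \eqref{eq:mono}, we have $\omega\ge2\eta\ge4(1-s)^2$. Thus
\[
X(1-\omega)\le\frac{1-4(1-s)^2}{2s-1}=3-2s<\frac53 .
\]

It remains to treat the case of at most one bad vertex. Let $\kappa=\min\{4t/3,\,16/63\}$. If $0\le d_a\le1/3$, then \eqref{eq:V1} and $2-d+d^2\ge7/4$ give
\[
d_a\mu\le2\eta+\tfrac43\lambda_a-\tfrac74\lambda_a^2\le2\eta+\kappa .
\]
The bound $d_a\mu\le2\eta+\kappa$ is trivial if $d_a<0$. Since $\sum_a\lambda_a^2=\mu$, the vertices that are not bad contribute at most $2\eta+\kappa$ to $\sum_a\lambda_a^2d_a$. A bad vertex contributes at most $t^2$. By~\eqref{eq:D}, if there is no bad vertex then $D\le4t/3$. If there is one, then $t>2/3$ and $D\le\frac{16}{63}+t^2\le\frac8{21}t+t<\frac85t$.
\end{proof}

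\begin{lemma}\label{lem:deficit}
For $k\ge4$ and $m=2$, every cluster satisfies $X(1-\omega)\le\lfloor k/2\rfloor$.
\end{lemma}

\begin{proof}
If the cluster is not a cone, Lemmas~\ref{lem:loads} and~\ref{lem:spread} give the bound $\max\{5/3,\,2k/5\}\le\lfloor k/2\rfloor$.

Suppose that a vertex $a$ lies in every edge. We may assume $X>2$, since $\omega\ge0$. Also $X=\ell(a)\le k-1$. For $b\ne a$ we have $\lambda_b=\lambda_{ab}\le1/X$, and $\sum_{b\ne a}\lambda_b^2=1+\eta$. Lemma~\ref{lem:moments}(b) with $\theta=1$ gives
\[
2+2\omega\ge(2+\eta)^2-1-\frac{2(1+\eta)}X .
\]
Using $X>2$ and then Lemma~\ref{lem:moments}(a), we obtain
\[
\omega\ge\frac12-\frac1X+\frac32\eta\ge\frac12-\frac1X+\frac{3\omega}{k+1}.
\]
Thus $X\omega\ge\frac{(k+1)(X-2)}{2(k-2)}$, and so
\[
X(1-\omega)\le\frac{(k-5)X+2(k+1)}{2(k-2)} .
\]
For $k=4$ this is $(10-X)/4<2$. For $k\ge5$ it is at most $\frac{k^2-4k+7}{2(k-2)}\le\frac{k-1}2$.
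\end{proof}

\subsection{General uniformity}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
The case $k=3$ is the bound $h^*(3,2)\le2$ of~\cite{AZ}. For $k\ge4$, Lemma~\ref{lem:deficit} and~\eqref{eq:avg} show that every cluster has an edge of deficit at most $\lfloor k/2\rfloor$. Lemma~\ref{lem:pool} gives
\[
h^*(k,2)\le\tfrac12\Bigl(\tbinom k2+\lfloor k/2\rfloor\Bigr)=\lfloor k^2/4\rfloor.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:further}(i)]
Put $r=k-m+2\ge4$, and let $C$ be a cluster for the parameters $(k,m)$. Consider an $(m-2)$-set $T$ of positive load, and let $\lambda_T=\ell(T)/X$. The sets $e\setminus T$ with $T\subseteq e\in C$ form a cluster for the parameters $(r,2)$, of weight $\ell(T)$. By Lemma~\ref{lem:deficit}, its parameter $\omega_T$ satisfies $1+\omega_T\ge2-r/(2\ell(T))$.

With $J=|e\cap f|$, we have $\binom m2\binom Jm=\binom J{m-2}\binom{J-m+2}2$. Taking expectations,
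\[
\binom m2(1+\omega)=\sum_T\lambda_T^2(1+\omega_T)
\ge2\sum_T\lambda_T^2-\frac r{2X}\sum_T\lambda_T
\ge2\binom m2-\frac r{2X}\binom k{m-2}.
\]
The last step uses $\sum_T\lambda_T^2=\E\binom J{m-2}\ge\binom m2$. Since $\binom k{m-2}\binom r2=K\binom m2$, we get $X(1-\omega)\le K/(r-1)$. Apply \eqref{eq:avg} and Lemma~\ref{lem:pool}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:further}(ii)]
Suppose that a cluster has $X>(K+1)/2$, where $K=\binom k2$. As $(K+1)/2\ge k-1$, Lemma~\ref{lem:loads} shows that it is not a cone, and then that $t\le t_0:=k/(K+1)$. Also $S\le\sum_{a\ne b}\lambda_{ab}/X=2K/X<S_0:=4K/(K+1)$.

Put $\mu_0=kt_0$ and $\theta=(k-1)/(k-t_0)\in(0,1)$. Lemma~\ref{lem:moments}(b) gives $S\ge F(\mu)$, where
\[
F(z)=(2\theta-\theta^2)z^2-(2\theta t_0-\theta^2t_0^2)z .
\]
Direct substitution shows that $F(\mu_0)=S_0=2+(k+1)(\mu_0-2)$, and $0<F'(z)\le2z$ for $z\ge2$. If $\mu\ge\mu_0$, then $S\ge S_0$, a contradiction. If $\mu<\mu_0$, then Lemma~\ref{lem:moments}(a) gives
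\[
S_0-(k+1)(\mu_0-\mu)\ge S\ge S_0-2\mu_0(\mu_0-\mu).
\]
This is impossible, because $2\mu_0=4k^2/(k^2-k+2)<k+1$ for $k\ge4$.
\end{proof}

\subsection{Uniformity four}

The upper bound in Theorem~\ref{thm:four} follows from Lemma~\ref{lem:pool} with $K=6$ and the next lemma.

\begin{lemma}\label{lem:four}
For $k=4$ and $m=2$, every cluster has an edge of deficit at most $1$.
\end{lemma}

\begin{proof}
Here $q(e,f)$ equals $0$, $2$ or $5$ according as $|e\cap f|$ is $2$, $3$ or $4$. Let $v=1234$ be an edge of maximum weight $\xi$. For each pair $ij\subset v$, let $G_{ij}$ be the graph of pairs $ab$ outside $v$ with $ijab\in C$. Let $w_{ij}$ be the total weight of these edges, and let $W=\sum w_{ij}$. The deficit of $v$ is at most $W-4\xi$, so we may assume
\begin{equation}\label{eq:W}
W>1+4\xi .
\end{equation}

We use three facts. First, $w_{ij}\le1-\xi$. Second, if two distinct pairs share a vertex, their graphs are cross-intersecting: each edge of one meets each edge of the other. Third, if the graphs of two complementary pairs are both nonempty, then they consist of the same single edge.

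Group the six pairs into three \emph{classes} of complementary pairs. Call a class \emph{big} if its weight exceeds $2\xi$. A big class has just one nonempty graph, which has at least three edges. If $\xi\ge1/2$, then $W\le6(1-\xi)\le1+4\xi$, so $\xi<1/2$. With no big class we would have $W\le6\xi$, and with one we would have $W\le1+3\xi$. Both contradict~\eqref{eq:W}. By symmetry, we may assume that $G_{12}$ and $G_{13}$ belong to big classes. Then $G_{34}$ and $G_{24}$ are empty.

\textbf{The structure of the graphs.}
Two cross-intersecting graphs, each with at least three edges, are of one of the following types:
\begin{enumerate}
\item[(i)] stars with a common center $p$;
\item[(ii)] the same triangle $abc$;
\item[(iii)] the paths $\{ab,cd,ad\}$ and $\{ac,bd,ad\}$.
\end{enumerate}
Indeed, if the first graph is a star or a triangle, we get (i) or (ii). Otherwise it has disjoint edges $ab$ and $cd$. The second graph then lies in $\{ac,ad,bc,bd\}$, and we may assume that it contains $ac$, $bd$ and $ad$. This forces (iii).

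In type (i), the graphs $G_{14}$ and $G_{23}$ are also stars at $p$ or empty. The load of the pair $1p$ gives $w_{12}+w_{13}+w_{14}\le1$. So $w_{23}>4\xi$, the third class is big, and $G_{14}$ is empty.

In types (ii) and (iii), we have $w_{12}+w_{13}\le3\xi+(1-\xi)$, so the third class is big by~\eqref{eq:W}. This excludes (iii), since only $ad$ meets all edges of both paths. In type (ii), the third nonempty graph must be the same triangle. Suppose that it is $G_{14}$. The loads of $1a$, $1b$ and $1c$ then give $W\le3/2$. Hence $\xi<1/8$ and $W\le9\xi<1+4\xi$, a contradiction.

So the nonempty graphs are exactly $G_{12}$, $G_{13}$ and $G_{23}$. Each has at least three edges, and they are all stars at $p$ or all the triangle $abc$.

\textbf{Choosing the edge.}
Let $Z$ be the total weight of the edges containing $123$, and let $A=X-Z$. Then $o_C(v)\ge2Z$. Consider an edge $ij4s$ with $\{i,j,l\}=\{1,2,3\}$ and $s\notin v$. The vertex $s$ must lie in every edge of $G_{il}$. So $s=p$ in the star case, and there is no such edge in the triangle case.

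In the star case, every edge not containing $123$ contains $p$ and two of $1,2,3$. The loads of $1p$, $2p$ and $3p$ give $A\le3/2$. Some triple $ijp$ has load at least $A/3$, and an edge $e$ containing it has $o_C(e)\ge2A/3$. The average of $o_C(v)$ and $o_C(e)$ is at least $Z+A/3\ge X-1$.

In the triangle case, exactly nine edges do not contain $123$, and $A=W\le3$. For each of them, the values of $q$ against the nine sum to $5+4\cdot2=13$. So one of them, say $e$, has $o_C(e)\ge13A/9$. The average of $o_C(v)$ and $o_C(e)$ is at least $X-5A/18\ge X-1$.

In both cases, $v$ or $e$ has deficit at most $1$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

The following constructions are known, and we include them to show tightness.

\paragraph{Biplanes.}
A biplane with blocks of size $k$ has $\binom k2+1$ blocks. Every pair of points lies in two blocks, and any two blocks share two points. Giving each block the weight $1/2$ shows that $g^*(k,2)\ge(k^2-k+2)/4$. This completes Theorem~\ref{thm:further}(ii). The seven-edge example in the introduction is the case $k=4$, which completes Theorem~\ref{thm:four}.

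\paragraph{Two projective planes~\cite{AZ}.}
Let $p$ be the largest prime with $2(p+1)\le k$. Take two disjoint projective planes of order $p$. For each choice of one line from each plane, form an edge from their union, padded to size $k$ with new vertices used only in that edge. Any two edges share at least two vertices, and every pair of vertices lies in at most $(p+1)^2$ edges. Hence
\[
h^*(k,2)\ge g^*(k,2)\ge\frac{(p^2+p+1)^2}{(p+1)^2}\ge p^2=(1/4-o(1))k^2,
\]
by the prime number theorem. This completes Theorem~\ref{thm:main}, and gives the lower bound on the integrality gap in Theorem~\ref{thm:weighted}.

\section{Upper Bounds for Weighted Hypergraphs}\label{sec:weighted}

Throughout this section, $m=2$ and $\beta=2(k-1)$. The constant in Theorem~\ref{thm:weighted} is $c=(K+\beta)/2$.

\begin{lemma}[Test function]\label{lem:test}
Every cluster satisfies $\sum_{e\in C}x_e/(\beta+o_C(e))\le1$.
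\end{lemma}

\begin{proof}
Put $y_e=x_e/(\beta+o_C(e))$, and suppose that $Y=\sum_ey_e>1$. We use the notation of Section~\ref{sec:overview} with $\pi=y/Y$. Let $R=\sum_e\pi_e^2/x_e$. By the symmetry of $q$ and the AM--GM inequality,
\[
\sum_e\frac{\pi_e^2}{x_e}\,o_C(e)=\sum_{e,f}q(e,f)\,\pi_e^2\,\frac{x_f}{x_e}\ge\sum_{e,f}q(e,f)\pi_e\pi_f=\omega .
\]
Therefore
\begin{equation}\label{eq:R}
\beta R+\omega\le\sum_e\frac{\pi_e^2}{x_e}\bigl(\beta+o_C(e)\bigr)=\frac1Y<1 .
\end{equation}

By Cauchy--Schwarz and Lemma~\ref{lem:loads}, $\lambda_a^2\le(k-1)\sum_{e\ni a}\pi_e^2/x_e$. The quantity $\lambda(e)=\sum_{a\in e}\lambda_a$ is at least $2$ for every $e$, and has mean $2+\eta$. Also $\pi_e/x_e\le1/\beta$. Hence
\[
\sum_a\lambda_a^3\le(k-1)\sum_e\frac{\pi_e^2}{x_e}\lambda(e)\le2(k-1)R+\frac{k-1}\beta\,\eta=\beta R+\frac\eta2 .
\]
Lemma~\ref{lem:moments}(b) with $\theta=1$ gives $2+2\omega\ge4+4\eta-2\sum_a\lambda_a^3$. Thus $1-\omega\le\sum_a\lambda_a^3-2\eta\le\beta R$, contradicting~\eqref{eq:R}.
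\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
We may assume that $H$ is nonempty and $x>0$. Let $\mathcal P$ be the convex hull of the indicator vectors of the $2$-matchings. It is down-closed and contains every unit vector. So it is described by nonnegativity and finitely many inequalities $w\cdot z\le1$ with $w\ge0$. Let $\rho>0$ be maximal with $\rho x\in\mathcal P$. It suffices to show that $\rho\ge1/c$, so suppose otherwise.

One of the inequalities $w\cdot z\le1$ is tight at $\rho x$. Let $M$ be a random $2$-matching with marginals $\rho x$. Then $w(M)=1$ with probability one, so $M$ has maximum $w$-weight. Let $U$ be the set of edges on which $w$ takes its largest value, which is positive. Define the test function $y_e=x_e/(\beta+o(e))$ on $U$.

Fix an outcome $M$. Every $e\in U$ conflicts with some edge of $M$, since otherwise it could be added. If it conflicts with only one edge $v$, then $w_v\ge w_e$, and so $v\in U$. For $v\in M\cap U$, any two edges of $P(v)\cap U$ conflict, since otherwise they could replace $v$ and increase the weight. Overlap in $H$ is at least overlap in a subfamily, so Lemma~\ref{lem:test} gives $\sum_{e\in P(v)\cap U}y_e\le1$. Pooling the negative slack by signal class, we obtain
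\[
\sum_{e\in U}y_e\bigl(2-|N(e)\cap M|\bigr)\le|M\cap U| .
\]

Now take expectations. The right-hand side becomes $\rho\,x(U)$. By~\eqref{eq:budget}, we have $\E|N(e)\cap M|\le\rho(K-o(e))$. Since $\rho<1/c$, we also have $2>\rho(K+\beta)$. So the expectation of the left-hand side is strictly greater than
\[
\rho\sum_{e\in U}y_e\bigl(\beta+o(e)\bigr)=\rho\,x(U),
\]
a contradiction. Hence $x/c\in\mathcal P$. Taking the expected weight of the resulting random matching shows that the integrality gap is at most $c$.
\end{proof}

\end{document}
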